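\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\oK}{\overline K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The skein module of a Montesinos knot exterior]{The Kauffman bracket skein module\\ of a Montesinos knot exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exterior of a Montesinos knot with at most three tangles has a free Kauffman bracket skein module over $\bZ[t^{\pm1}]$. A basis is formed by adding cables of a meridian to a finite list of skeins, and we find the length of the list from the determinant of the knot and the denominators of the tangles. With four or more tangles no finite list suffices.
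\end{abstract}

\subjclass[2020]{57K31, 57K10}
\keywords{Skein module, Kauffman bracket, Montesinos knot, rational tangle}
\maketitle

\section{Introduction}

The Kauffman bracket skein module of a 3-manifold \cite{P1} deforms its ring of $SL_2(\bC)$-characters \cite{Bu2,PS}. In a knot exterior, adding a meridian to every link makes it a module over a polynomial ring. Call a knot \emph{small} if its exterior contains no closed essential surface. The trace of the meridian is then a finite map on the character variety, and one hopes that the skein module is free of finite rank over the polynomials in the meridian. This would settle, for knots, Przytycki's conjecture that small manifolds have torsion-free skein modules \cite[Problem 1.92(E)]{Ki}. It would also supply the finiteness hypothesis in the approach of L\^e and Tran to the AJ conjecture \cite{LT}.

Bullock \cite{Bu1} confirmed this hope for $(2,q)$-torus knots, and Bullock and Lo Faro \cite{BL} did so for twist knots. Working over $\bC[t^{\pm1}]$, L\^e \cite{Le} extended their theorem to all two-bridge knots, and March\'e \cite{Ma} proved freeness for torus knots. For the $(-2,3,2n+1)$-pretzel knots, a localization of the module is finitely generated \cite{LT}. Each of these exteriors is a genus two handlebody with one 2-handle attached. Even then it takes work to determine the syzygies, that is, the dependencies among the relations which the handle imposes.

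Here we treat all small Montesinos knots, with integer coefficients. They include the two-bridge knots and the three-strand pretzel knots, and most of them have tunnel number two \cite{KS}. We do not reach arbitrary small knots.

The new idea is to compare syzygies without listing them. An identity on the four-holed sphere shows that they stay the same when one rational tangle is exchanged for a neighboring one. Freeness can therefore be carried from the unknot to the knot at hand. The comparison requires certain skein modules of handlebodies to be projective over polynomial rings of boundary curves. We prove this at roots of unity in finite fields, using the central elements of Bonahon and Wong \cite{BW}.

\section{The theorem}

Let $R=\bZ[t^{\pm1}]$ and $\delta=t^2+t^{-2}$. The skein module $K(M)$ of an oriented 3-manifold is generated over $R$ by isotopy classes of framed links, including the empty link $\emptyset$, subject to the Kauffman relations
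\[
L_\times=tL_0+t^{-1}L_\infty,\qquad L\sqcup\bigcirc=-\delta L .
\]
A diagram on $\partial M$ acts on $K(M)$ by being added in a collar, and disjoint diagrams give commuting operators. If $M$ is a knot exterior with meridian $x$, then $K(M)$ is a module over $\Lambda=R[x]$.

Let $\phi_k=p_k/q_k$, for $k=1,2,3$, be reduced fractions with $q_k\ge1$. Joining the rational tangles of these slopes in a ring gives a Montesinos link. Put
\[
\phi=\phi_1+\phi_2+\phi_3,\qquad \Delta=q_1q_2q_3|\phi| .
\]
The integer $\Delta$ is the determinant of the link, so the link is a knot exactly when $\Delta$ is odd. In that case $\phi\ne0$ and at most one $q_k$ is even.

\begin{thm}\label{main}
Let $M$ be the exterior of the Montesinos knot with slopes $\phi_1,\phi_2,\phi_3$. Then $K(M)$ is a free $\Lambda$-module of rank
\[
d=\frac{\Delta+1}{2}+\frac{(q_1-1)(q_2-1)(q_3-1)}{2}.
\]
Thus there are skeins $y_1,\dots,y_d$ such that $K(M)$ is free over $R$ with basis $\{x^ly_m \mid l\ge0,\ 1\le m\le d\}$.
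\end{thm}

Two-bridge knots are the case $q_3=1$. The $q$-twist knot has $\Delta=2q+1$, so $d=q+1$, as in \cite{BL}. Unlike \cite{BL,Le}, our proof does not name the skeins $y_m$.

A Montesinos knot is small exactly when it has at most three nonintegral tangles \cite{Oe}. Together with Proposition \ref{four} below, the theorem therefore gives a sharp statement.

\begin{cor}
For a Montesinos knot with exterior $M$, the following are equivalent: the knot is small; $K(M)$ is finitely generated over $\Lambda$; $K(M)$ is free of finite rank over $\Lambda$.
\end{cor}

\section{Initial presentation}

Form a disk from $[0,\frac12]\times\bR/\bZ$, with coordinates $(s,\theta)$, by identifying $(\frac12,\theta)$ with $(\frac12,-\theta)$. Let $D$ be this disk with small holes $a$ at $(\frac12,0)$ and $b$ at $(\frac12,\frac12)$. Glue three copies $D_1,D_2,D_3$ along the circle $h=\{s=0\}$. We call the result the \emph{book}, with \emph{pages} $D_i$ and \emph{binding} $h$.

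Embed the book in $S^3$, using three spanning disks of an unknot. Its thickening $P$ is the complement of three balls and of six tubes, one through each hole. The boundary of $P$ consists of the six tubes and three four-holed spheres $S_1,S_2,S_3$. Whenever $i,j,k$ occur together they are a cyclic permutation of $1,2,3$. We number the spheres so that the projection of $P$ to the book identifies $S_k$ with $D_i\cup D_j$.

Use coordinates $(s,\theta)$ on $D_j$ and $(-s,\theta)$ on $D_i$. This makes $S_k$ a flat pillowcase. The curve of slope $p/q$ is the closed geodesic with displacement $(2q,p)$. Curves of slopes $p/q$ and $p'/q'$ have geometric intersection number $2|pq'-qp'|$. The copy $h_k$ of the binding on $S_k$ has slope $1/0$.

Let $c_k\subset S_k$ have slope $\phi_k$. Attaching a 2-handle along $c_k$ amounts to filling the $k$th ball with the exterior of the rational tangle of that slope. For $I\subset\{1,2,3\}$, let $P_I$ be $P$ with handles attached along the $c_k$ for $k\in I$. Thus $M=P_{\{1,2,3\}}$.

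Let $\oK(P_I)$ be the largest quotient of $K(P_I)$ on which the meridians of the six tubes act as a single operator $x$. It is a module over the polynomial ring
\[
B_I=\Lambda[\,c_k \mid k\notin I\,],
\]
and $\oK(M)=K(M)$.

We recall the handle addition theorem \cite{HP,P2}, in the language of relative skeins used in \cite{BL,Le}. Divide a simple closed curve $c\subset\partial N$ into two arcs $f$ and $f'$, and let $K_1(N)$ be the skein module relative to their two endpoints. Attaching a 2-handle along $c$ replaces $K(N)$ by the cokernel of
\begin{equation}\label{slide}
K_1(N)\to K(N),\qquad \sigma\mapsto\sigma\cup(f-f').
\end{equation}
In particular $\oK(P)\to\oK(P_I)$ is onto. For $k\in I$ it turns multiplication by $c_k$ into multiplication by $-\delta$.

We also need leading terms in a handlebody $H$. Choose disks dual to a trivalent spine of $H$. The \emph{weight} $\wt(L)$ of a link is its vector of intersection numbers with the disks, and weights are ordered coordinatewise. A weight is \emph{admissible} if at each vertex its three entries have even sum and obey the triangle inequalities. The admissible weights are the points of a lattice that lie in a rational polyhedral cone.

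Write $H=F\times[0,1]$, where $F$ is a surface thickening the spine and the disks are vertical. Each admissible weight $n$ belongs to exactly one multicurve $L_n\subset F$ in minimal position and without trivial components. These multicurves form a basis of $K(H)$ \cite{P2}. Resolving crossings shows that any link $L$ is a combination of the $L_n$ with $n\le\wt(L)$.

The disks cut $\partial H$ into pairs of pants. Call a simple closed curve on $\partial H$ \emph{taut} if they cut it into arcs, each joining two different boundary circles of a pair of pants. A genus two form of the next lemma appears in \cite{Le}.

\begin{lem}\label{lead}
If $\gamma$ is taut, then $\gamma L_n$ is a unit times $L_{n+\wt(\gamma)}$, plus terms of smaller weight.
\end{lem}

\begin{proof}
In each pair of pants, isotope the arcs of $\gamma$ to run along $\partial F\times[0,1]$, leaving all twisting near the disks. Now $\gamma\cup L_n$ is the diagram of $L_{n+\wt(\gamma)}$ with a framed braid inserted at each disk. Exactly one state of these braids has no turnback. The other states have smaller weight.
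\end{proof}

\section{Sufficient relations}

In this section we find enough relations to show that $\oK(P)$ is finitely generated over $B_\emptyset=\Lambda[c_1,c_2,c_3]$. We use only that the slopes are finite and that $\phi\neq0$. Reduction by relations with invertible leading coefficient is applied to Dehn fillings in a similar way in \cite{DKS}.

Let $A_k$ be the skein algebra of $S_k$ with its four peripheral curves set equal to $x$. It has a $\Lambda$-basis of multicurves with no trivial or peripheral component. The algebra
\[
\bA=A_1\otimes_\Lambda A_2\otimes_\Lambda A_3
\]
acts on $\oK(P)$. Define the \emph{degree} of a multicurve on $S_k$ to be its intersection number with $c_k$ divided by $2q_k$. A curve of slope $p/q$ then has degree $|p-q\phi_k|$, and $\deg h_k=1$. This filters $A_k$, and total degree filters $\bA$. All degrees are multiples of $1/q_1q_2q_3$.

Call an element of $A_k$ \emph{monic} if it is a unit times a multicurve of positive degree, plus terms of lower degree.

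\begin{lem}\label{monic}
Let $w\in A_k$ be monic.
\begin{enumerate}
\item The product of a monic element with $w$ is monic, and the degrees add.
\item Modulo lower terms, every multicurve of degree greater than $\deg w$ is a unit times $\nu w$ for some multicurve $\nu$.
\item Each filtered piece $A_k^{\le m}$ is a finitely generated left $\Lambda[c_k]$-module. Hence so is $A_k/A_kw$.
\end{enumerate}
\end{lem}

\begin{proof}
Take an annular neighborhood of $c_k$. A multicurve meeting $c_k$ minimally in $2m>0$ points has $m$ parallel arcs on each side and $2m$ parallel strands across the annulus. It is determined by $m$ and an integer twist $j$, where raising $j$ by one shifts each strand to the next endpoint. Call it $\nu_{m,j}$.

The crossings of $\nu_{m,j}\nu_{n,l}$ can be placed in the annulus, where they form a braid. Exactly one state has no turnback, and it preserves the total displacement of the strands. So the product is a unit times $\nu_{m+n,\,j+l+j_0}$ plus lower terms, with $j_0$ depending only on $m$ and $n$. This gives (1) and (2).

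The product $c_k\nu_{m,j}$ has two states without turnbacks. They are unit multiples of $\nu_{m,j+1}$ and $\nu_{m,j-1}$. So two twists suffice for each $m$, which gives (3).
\end{proof}

\begin{lem}\label{gens}
$\oK(P)$ is generated over $\bA$ by finitely many links.
\end{lem}

\begin{proof}
Divide the binding into three numbered intervals. In page $D_i$, join the three division points to the hole $b_i$ by disjoint arcs, so that $a_i$ lies in the sector bordering the $i$th interval. In that sector add an arc from $b_i$ to itself around $a_i$, and inside it an arc from $a_i$ to $b_i$. The arcs thicken to nine disks in the handlebody $P$, since the three arcs at a division point give a single disk. The dual spine is a triangle with a leg at each vertex and a loop at the end of each leg.

The following curves are taut:
\begin{itemize}
\item the curve $h_1$, and the meridians around $a_i$ and $b_i$;
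\item for each ordered pair $i\ne j$, the curve on the sphere $D_i\cup D_j$ enclosing an arc that goes from $a_i$ directly to the $i$th interval, then in the positive direction along the binding to the $j$th, then directly to $a_j$.
\end{itemize}
We claim that their weights span the admissible cone. In a point of the cone, each loop has at least half the weight of its leg. Subtracting multiples of the meridians around the $a_i$ makes this an equality. Next orient the triangle. At each vertex, regard strands that pass from the leg to the outgoing side as a source, and strands that pass from the incoming side to the leg as a sink. The weight is now a nonnegative flow. It decomposes into a circulation and paths from a source $i$ to a sink $j$ that go at most once around. The circulation is a multiple of $\wt(h_1)$. A path with $i=j$ has the weight of the meridian around $b_i$, and a path with $i\ne j$ has half the weight of a curve of the second kind. This proves the claim.

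It follows that the admissible weights are covered by finitely many translates of the semigroup generated by the weights of our curves. These curves act on $\oK(P)$ as elements of $\bA$. Apply Lemma \ref{lead} and induct on the weight.
\end{proof}

The relations come from a single page. Extend $D_2$ across the binding to a properly embedded twice-holed disk $D'\subset P$ with outer boundary $h_2$. Cutting $P$ along $D'$ leaves collars of $S_1$ and $S_3$. A link that misses $D'$ therefore lies in $A_1A_3\emptyset$.

Suppose that a link meets $D'$ in $n>0$ points, all in a small disk $U$ near $h_2$. Since $D'$ separates, $n\ge2$. Let $\mathcal E$ be the skein algebra of tangles in $D'\times[0,1]$ with these $n$ points at each end, with the two meridians set equal to $x$. Elements of $\mathcal E$ can be inserted into the link. Call a tangle \emph{thin} if it meets some level of $D'\times[0,1]$ in fewer than $n$ points.

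Choose a proper arc in $D'$ that passes through $U$ and separates the holes. Let $\ell_a$ and $\ell_b$ be disjoint loops that follow the boundaries of the two halves. Arrange that each passes through one of the $n$ points and encloses no other. Let $\alpha,\beta\in\mathcal E$ be the braids that move these two points around $\ell_a$ and $\ell_b$.

\begin{lem}\label{thin}
There is a monic polynomial $\pi$ over $\Lambda$, of some degree $N\ge1$, such that $\pi(h_2)\in\mathcal E$ is a $\Lambda$-linear combination of thin tangles. Each of them is a product of at most $N$ factors $\alpha^{\pm1}$, at most $N$ factors $\beta^{\pm1}$, and tangles in $U\times[0,1]$.
\end{lem}

\begin{proof}
Let $X$ be the braid that moves one point around a simple loop $\ell$, framed by the annulus $\ell\times[0,1]$. Resolving one crossing in that annulus shows that a level push-off of $\ell$ equals $tX+t^{-1}X^{-1}$, for a suitable direction of motion. In particular we may assume
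\[
t\alpha+t^{-1}\alpha^{-1}=x=t\beta+t^{-1}\beta^{-1}.
\]
As $\alpha$ and $\beta$ commute, they generate a commutative subalgebra $\mathcal C$ that contains their inverses and is a finitely generated $\Lambda$-module.

In the same way $h_2=tX+t^{-1}X^{-1}$, where $X$ moves a point along the outer boundary. This $X$ is a product of one $\alpha^{\pm1}$, one $\beta^{\pm1}$, and framed braids in $U\times[0,1]$. Each of the latter is a unit plus a combination of thin tangles in $U\times[0,1]$. So $h_2=\xi+\xi'$, where $\xi\in\mathcal C$ and $\xi'$ is a combination of thin tangles. Every term of $\xi$ and of $\xi'$ has one factor $\alpha^{\pm1}$ and one factor $\beta^{\pm1}$. Choose a monic $\pi$ with $\pi(\xi)=0$ and expand $\pi(\xi+\xi')-\pi(\xi)$. Every remaining product contains $\xi'$.
\end{proof}

\begin{lem}\label{kill}
For every link $L\subset P$ and every $k$, there is a monic $w\in A_k$ with $wL\in\bA\emptyset$.
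\end{lem}

\begin{proof}
By symmetry take $k=2$. If $L$ meets $D'$, Lemma \ref{thin} writes $\pi(h_2)L$ as a combination of links that meet $D'$ fewer times. By induction, a product of monic polynomials in $h_2$ carries $L$ into $A_1A_3\emptyset$.
\end{proof}

For one particular link we need to keep track of degrees.

\begin{lem}\label{drop}
There is a monic $w\in A_2$ with $w\emptyset\in\bA^{<\deg w}\emptyset$.
\end{lem}

\begin{proof}
Choose real numbers $\psi_i$ with $\psi_2-\psi_1=\phi_3$ and $\psi_3-\psi_2=\phi_1$. Then $\psi_1-\psi_3=\phi_2-\phi$. Treat the holes as points, and give $D_i$ the measured foliation $|d\theta-\psi_i\,ds|$. Let $\mu(L)$ be the transverse measure of the projection of $L$ to the book.

On both pages of $S_k$, make the shear $\theta'=\theta-\frac12(\psi_i+\psi_j)(s-\frac12)$. It is isotopic to the identity and turns our foliation into the linear one of slope $\psi_j-\psi_i$. So the least measure of a curve of slope $p/q$ on $S_k$ is $|p-q(\psi_j-\psi_i)|$. On $S_1$ and $S_3$ this is its degree. Smoothing crossings does not increase measure. Hence a link $L$ that misses a level of $D'\times[0,1]$ lies in $\bA^{\le\mu(L)}\emptyset$.

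Choose an integer $m$ with $|m-\phi_2+\phi|=|m-\phi_2|-|\phi|$. Let $\gamma\subset S_2$ have slope $m$, so that $\deg\gamma>0$. Draw $\gamma$ as the boundary of a narrow neighborhood of an arc between two holes, straight in the sheared coordinates. Up to an arbitrarily small error,
\[
\mu(\gamma)=\deg\gamma-|\phi| .
\]
Pushed into $P$, the curve meets $D'$ in two points of an arbitrarily small disk $U$.

Apply Lemma \ref{thin}, using a leaf through $U$ as the arc that separates the holes. The measures of $\ell_a$ and $\ell_b$ then add up to that of the binding, which is $1$, again up to a small error. Put $w=\pi(h_2)\gamma$. This is monic of degree $N+\deg\gamma$. On the other hand, $w\emptyset$ is a combination of links that miss a level and have measure at most $N+\deg\gamma-|\phi|$, up to a small error. Since $\phi\ne0$, the lemma follows.
\end{proof}

\begin{proposition}\label{fg}
For every $I$, the module $\oK(P_I)$ is finitely generated over $B_I$.
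\end{proposition}

\begin{proof}
It is enough to treat $I=\emptyset$. By Lemmas \ref{gens} and \ref{kill}, $\oK(P)/\bA\emptyset$ is a quotient of a finite sum of modules $\bigotimes_kA_k/A_kw_k$ with each $w_k$ monic. By Lemma \ref{monic}(3) it is finitely generated over $B_\emptyset$.

It remains to consider $\bA\emptyset$. Take $w$ from Lemma \ref{drop}. Let $\nu_k\in A_k$ be multicurves of total degree $m>\deg w+2$, and consider $\nu_1\nu_2\nu_3\emptyset$ modulo $\bA^{<m}\emptyset$. If $\deg\nu_1>1$, Lemma \ref{monic}(2) splits off a right factor $h_1$ from $\nu_1$. Since $h_1\emptyset=h_2\emptyset$, we may move this factor to the right of $\nu_2$. The same applies to $\nu_3$. We may therefore assume that $\nu_1$ and $\nu_3$ have degree at most $1$. Then $\deg\nu_2>\deg w$, so we can split off a right factor $w$ from $\nu_2$, and Lemma \ref{drop} lowers the degree.

Thus $\bA\emptyset=\bA^{\le\deg w+2}\emptyset$, which is finitely generated over $B_\emptyset$ by Lemma \ref{monic}(3).
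\end{proof}

\section{Syzygies}

Call slopes $p/q$ and $p'/q'$ \emph{adjacent} if $|pq'-qp'|=2$. The vectors $(p,q)$ and $(p',q')$ are then congruent modulo $2$, and their half sum and half difference form a basis of $\bZ^2$. So all adjacent pairs are equivalent under orientation preserving homeomorphisms of the four-holed sphere. We will show that handles attached along adjacent curves have the same syzygies.

Model the four-holed sphere as the annulus $[0,1]\times\bR/2\bZ$ with holes on the middle circle at heights $\frac12$ and $\frac32$. Mark the point of height $0$ on the left boundary and on the right boundary. We describe curves by their lifts to $[0,1]\times\bR$, where the middle line has a gap between holes at each integer height.
\begin{itemize}
\item $c$ encloses the holes at heights $\frac12,\frac32$, and $c'$ encloses those at $\frac32,\frac52$. These curves are adjacent.
\item $\gamma$ runs once around the annulus, passing left of the hole at $\frac12$ and right of the hole at $\frac32$. The curve $\gamma'$ passes them on the opposite sides.
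\item $f_j$ is the arc from $(0,0)$ to $(1,0)$ that crosses the middle line once, in gap $j$.
\item $z$ is the arc with the same ends that crosses gaps $2,1,0$ in that order. The arc $z'$ crosses gaps $0,1,2$.
\end{itemize}
Orient the model so that the smoothing in which the lower strand turns right has coefficient $t$.

Let $\mathcal M$ be the skein module of diagrams with one end at each marked point. We impose that each peripheral curve, stacked on top, acts as $x$. The algebra $A$ of closed diagrams acts on $\mathcal M$ by stacking on top. Let $u$ and $v$ be the Dehn twists along the left and right boundary that raise the end of an arc by $2$. They commute with each other and with $A$, and
\[
f_{j+2}=u^{-1}v^{-1}f_j .
\]
Put
\[
r=f_0-f_2,\qquad r'=uf_1-uf_3 .
\]
The two arcs of $r$ form a simple closed curve isotopic to $c$. Those of $r'$ form one isotopic to $c'$.

\begin{lem}\label{identity}
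There are $G,G'\in A$ such that
\[
(c+\delta)\,r'=G\,r\qquad\text{and}\qquad(c'+\delta)\,r=G'\,r' .
\]
\end{lem}

\begin{proof}
Resolving the left and right peripheral curves gives
\[
tu+t^{-1}u^{-1}=x=tv^{-1}+t^{-1}v
\]
as operators on $\mathcal M$. Their difference factors, so
\begin{equation}\label{factor}
(1-u^{-1}v^{-1})(tu-t^{-1}v)=0 .
\end{equation}
Each of $\gamma,\gamma'$ crosses $f_0$ once, and $c$ crosses $f_1$ twice. Resolving these crossings gives
\begin{align*}
\gamma f_0&=t\,uz+t^{-1}vf_1,\\
\gamma' f_0&=t\,uf_1+t^{-1}vz',\\
cf_1&=x(f_0+f_2)+t^{-2}z+t^2z'.
\end{align*}
Write $\equiv$ for congruence modulo $(tu-t^{-1}v)\mathcal M$, so that $v$ may be replaced by $t^2u$. Then
\[
uz\equiv t^{-1}\gamma f_0-uf_1,\qquad uz'\equiv t^{-1}\gamma'f_0-uf_1,
\]
and $u(f_0+f_2)=(u+v^{-1})f_0\equiv t^{-1}xf_0$. Substituting in the formula for $cf_1$, we get
\[
(c+\delta)\,uf_1\equiv t^{-1}(x^2+t^{-2}\gamma+t^2\gamma')f_0 .
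\]
The same computation one gap higher exchanges $c$ with $c'$ and $\gamma$ with $\gamma'$:
\[
(c'+\delta)\,uf_2\equiv t^{-1}(x^2+t^{-2}\gamma'+t^2\gamma)f_1 .
\]
Since $u^2f_2\equiv t^{-2}f_0$, this says
\[
(c'+\delta)f_0\equiv t(x^2+t^{-2}\gamma'+t^2\gamma)\,uf_1 .
\]
Now apply $1-u^{-1}v^{-1}$. It sends $f_0$ to $r$ and $uf_1$ to $r'$, and by \eqref{factor} it turns congruences into equalities.
\end{proof}

Let $k\notin I$, and identify the model with $S_k\subset\partial P_I$. Put $B=B_{I\cup\{k\}}$ and $V=\oK(P_I)$. Define $B$-linear maps $\Psi,\Psi'\colon K_1(P_I)\to V$ by
\[
\Psi(\sigma)=\sigma\cup r,\qquad\Psi'(\sigma)=\sigma\cup r'.
\]
Here $x$ acts on $K_1(P_I)$ as any one meridian that misses the marked points. By \eqref{slide}, the cokernels are the modules $\oK(P_{I\cup\{k\}})$ for the choices $c_k=c$ and $c_k=c'$.

\begin{proposition}\label{transfer}
Suppose that $V$ is projective over $B[c]$ and over $B[c']$. Then $\coker\Psi$ is flat over $B$ if and only if $\coker\Psi'$ is.
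\end{proposition}

\begin{proof}
Let $Q$ be any $B$-module. Then $V\otimes_BQ$ is a $B[c]$-summand of a direct sum of copies of $Q[c]$, so $c+\delta$ acts on it injectively. The same holds for $c'+\delta$. Lemma \ref{identity} gives
\[
(c+\delta)\Psi'=G\Psi,\qquad(c'+\delta)\Psi=G'\Psi'.
\]
Hence $\ker(\Psi\otimes Q)=\ker(\Psi'\otimes Q)$. Taking $Q=B$ gives $\ker\Psi=\ker\Psi'$.

Since $V$ is flat over $B$, the group $\Tor_1^B(\coker\Psi,Q)$ is the kernel of $(\im\Psi)\otimes Q\to V\otimes Q$. This is $\ker(\Psi\otimes Q)$ modulo the image of $(\ker\Psi)\otimes Q$, and so it is the same for $\Psi'$.
\end{proof}

\section{Freeness}

Proposition \ref{transfer} needs a supply of projective modules, and handlebodies provide one.

If $I=\{k\}$, then $P_I$ is the exterior of a rational tangle with a third thickened page attached along an annulus. That page amounts to a 1-handle, so $P_I$ is a handlebody of genus $g=3$. The six tubes have been joined into four. If $I$ has two elements and one of their slopes is an integer, then $P_I$ is itself the exterior of a rational tangle. It has genus $g=2$ and two tubes. In both cases, the meridians of the tubes and the curves $c_k$ with $k\notin I$ give $3g-3$ disjoint curves $\kappa_1,\dots,\kappa_{3g-3}$ on the boundary.

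\begin{lem}\label{proj}
In these two cases $\oK(P_I)$ is projective over $B_I$.
\end{lem}

\begin{proof}
Write $H=P_I$. By Proposition \ref{fg}, it suffices to prove that $\Tor_1^{B_I}(\oK(H),\bF)=0$ whenever $\bF$ is the quotient of $B_I$ by a maximal ideal. Such a field is finite, so $t^n=1$ in $\bF$ for some $n\ge1$. Put $W=K(H)\otimes_R\bF$.

Let $T_n$ be the Chebyshev polynomial with $T_n(X+X^{-1})=X^n+X^{-n}$. For any simple closed curve $\gamma\subset\partial H$, the operator $T_n(\gamma)$ on $W$ commutes with every boundary curve. This is due to Bonahon and Wong \cite{BW}, and we recall why it holds. Placing $\gamma$ above or below a strand that crosses its annular neighborhood acts on the strand by $tX+t^{-1}X^{-1}$ or by $t^{-1}X+tX^{-1}$, where $X$ is a Dehn twist. In either position $T_n(\gamma)$ acts by $X^n+X^{-n}$. So $T_n(\gamma)$ passes through the strands one at a time.

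Choose a new spine for $H$, consisting of a tree with a loop at each of its $g$ leaves. Its thickening $F$ is a disk with $g$ holes. Let $\gamma_1,\dots,\gamma_{3g-3}\subset F\times\{1\}$ be the standard curves that surround one hole or two holes. They are taut. Their weights are linearly independent and span the admissible cone. Every admissible weight is therefore uniquely of the form $m+\sum_i n\,l_i\wt(\gamma_i)$, where the $l_i$ are nonnegative integers and $m$ is an admissible weight in the half-open parallelepiped on the vectors $n\wt(\gamma_i)$. By Lemma \ref{lead}, the elements $\prod_iT_n(\gamma_i)^{l_i}L_m$ form a basis of $W$. So $W$ is free of finite rank over the polynomial ring
\[
\mathcal Z=\bF[T_n(\gamma_1),\dots,T_n(\gamma_{3g-3})].
\]

Let $C$ be the ring of operators on $W$ generated by $\mathcal Z$ and the $\kappa_j$. It is commutative. It is also finite over $\mathcal Z$, because it lies in $\operatorname{End}_{\mathcal Z}W$. Hence the localization of $W$ at any maximal ideal of $C$ is a Cohen--Macaulay module of dimension $3g-3$.

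Let $\bar\kappa_j$ be the image of $\kappa_j$ in $\bF$. The quotient of $W$ by the $3g-3$ operators $\kappa_j-\bar\kappa_j$ is $\oK(H)\otimes_{B_I}\bF$, which is finite dimensional. So these operators are a system of parameters at every maximal ideal of $C$ that contains them. A system of parameters of a Cohen--Macaulay module is a regular sequence \cite[Theorem 2.1.2]{BH}. Their first Koszul homology on $W$ therefore vanishes.

Since $K(H)$ is free over $R$, this homology is $\Tor_1^{R[\kappa]}(K(H),\bF)$, where $R[\kappa]=R[\kappa_1,\dots,\kappa_{3g-3}]$. Finally, $B_I$ is a quotient of $R[\kappa]$ and $\oK(H)=K(H)\otimes_{R[\kappa]}B_I$. The change of rings map
\[
\Tor_1^{R[\kappa]}(K(H),\bF)\to\Tor_1^{B_I}(\oK(H),\bF)
\]
is onto, so its target is zero.
\end{proof}

\begin{proposition}\label{free}
$K(M)$ is a free $\Lambda$-module of finite rank.
\end{proposition}

\begin{proof}
We consider all triples of finite slopes with $\Delta$ odd at once. Replacing one slope by an adjacent finite slope keeps $\Delta$ odd. By Proposition \ref{fg}, each $\oK(P_I)$ is flat over $B_I$ exactly when it is projective.

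Such replacements bring any denominator down to $1$ or $2$. Indeed, if $q\ge3$, write $(p,q)$ as the sum of its two Farey parents. Their denominators are positive and distinct, so their difference gives an adjacent finite slope with smaller denominator. Also, the integers $m$ and $m+2$ are adjacent.

If $|I|=1$, then $\oK(P_I)$ is projective by Lemma \ref{proj}.

Let $|I|=2$. By the previous case and Proposition \ref{transfer}, projectivity of $\oK(P_I)$ is unaffected by replacing either of the slopes indexed by $I$. One of them has odd denominator, so it can be moved to an integer. Then Lemma \ref{proj} applies.

Now Proposition \ref{transfer} shows that projectivity of $K(M)$ is unaffected by replacing any of the three slopes. Move two of them to integers and the third to an integer or half-integer. Then change an integer slope in steps of $2$ until $\phi=1$ or $\phi=\pm\frac12$. The result is the unknot, whose exterior has skein module $\Lambda$.

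So $K(M)$ is finitely generated and projective. By Swan's extension of the Quillen--Suslin theorem to Laurent polynomials \cite{Sw}, every finitely generated projective $\bZ[t^{\pm1},x]$-module is free.
\end{proof}

\section{The rank}

We compute the rank at $t=-1$ and $x=0$. By \cite{PS}, the skein module over $\bC$ at $t=-1$ is the coordinate ring of the $SL_2(\bC)$-character scheme, and a knot corresponds to minus its trace. So the rank is the length of the scheme of characters that vanish on the meridian. The underlying representations were determined by Chen \cite{Ch}; see also \cite{NY}. We need their multiplicities as well.

Base $\pi_1(P)$ on the binding at $\theta=0$. It is free on $h$ and the loops $a_1,a_2,a_3$ that reach the holes of those names along $\theta=0$. We use the same letters for their images in $SL_2$, and put $g_k=a_ia_j^{-1}$, so that $g_1g_2g_3=1$.

A trace-free matrix in $SL_2$ has square $-1$. Modulo sign, the restriction of a trace-free representation to $S_k$ therefore factors through the orbifold group of the pillowcase. The translations in that group are generated by $g_k$ and $h$. With $h$ suitably oriented, $c_k$ corresponds to $g_k^{q_k}h^{p_k}$ for each $k$. So the representation scheme is given by
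\begin{equation}\label{reps}
\tr a_i=\tr(a_ih)=0,\qquad g_k^{q_k}h^{p_k}=\epsilon_k,
\end{equation}
for certain fixed signs $\epsilon_k$. The trace conditions imply that conjugation by $a_i$ inverts $h$, that conjugation by $a_i$ or $a_j$ inverts $g_k$, and that $h$ commutes with every $g_k$.

Call a solution \emph{dihedral} if, after conjugation, all $a_i$ are antidiagonal and $h$ is diagonal. Call it \emph{special} if $h$ is central and no $g_k$ is central. Below, deformations are taken over Artinian local $\bC$-algebras.

\begin{lem}\label{dihedral}
There are $(\Delta+1)/2$ dihedral characters. Every character that is not special is dihedral and has multiplicity one.
\end{lem}

\begin{proof}
A dihedral solution is determined up to diagonal conjugation by $g_k=\diag(\lambda_k,\lambda_k^{-1})$ and $h=\diag(\eta,\eta^{-1})$, subject to
\begin{equation}\label{torus}
\lambda_1\lambda_2\lambda_3=1,\qquad\lambda_k^{q_k}\eta^{p_k}=\epsilon_k .
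\end{equation}
This is a fiber of an isogeny of $(\bC^*)^4$ of degree $\Delta$, so it consists of $\Delta$ reduced points. Two points give the same character exactly when they are equal or inverse. Since $\Delta$ is odd, exactly one point lies in $\{\pm1\}^4$. This gives the count.

That exceptional point is the abelian representation, whose character is the only reducible one. In a deformation of it write $h=\pm\exp Y$, with $Y$ infinitesimal. Then \eqref{reps} gives $g_k=\pm\exp(-\phi_kY)$. From $g_1g_2g_3=1$ we get $\phi Y=0$, so $Y=0$. Thus the $a_i$ agree up to sign, and the deformation is a conjugation.

Now take an irreducible solution that is not special. Suppose first that $h$ is not central. It is not parabolic, since otherwise every $a_i$ would preserve its fixed line. So $h$ can be diagonalized in any deformation, and then all $a_i$ are antidiagonal.

Suppose instead that $h$ is central. We may assume that $g_3$ is central and $g_1$ is not. As $g_1$ has finite order, it can be diagonalized in any deformation. Then $h$ is diagonal and $a_2,a_3$ are antidiagonal. As above, $g_3$ is a power series in $h$. So it is diagonal, and $a_1=g_3a_2$ is antidiagonal.

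In both cases the solution and all its deformations are dihedral. Since \eqref{torus} is reduced, the multiplicity is one.
\end{proof}

The \emph{type} of a special solution is the sign $h=\eta_0$ together with the traces $\tau_k=\tr g_k$. The possible traces are the numbers $\lambda+\lambda^{-1}$ with $\lambda\ne\pm1$ and $\lambda^{q_k}\eta_0^{p_k}=\epsilon_k$. If $q_k$ is odd, there are $(q_k-1)/2$ of them for each sign $\eta_0$. If $q_k$ is even, there are $q_k/2$ for one sign and $q_k/2-1$ for the other. At most one $q_k$ is even, so the number of possible types is
\begin{equation}\label{types}
\tfrac14(q_1-1)(q_2-1)(q_3-1).
\end{equation}

\begin{lem}\label{special}
Each possible type is realized either by two nondihedral characters of multiplicity one, or by one dihedral character of multiplicity three.
\end{lem}

\begin{proof}
The character scheme of trace-free triples $(a_1,a_2,a_3)$ has coordinates $\tau_1,\tau_2,\tau_3$ and $\omega=\tr(a_1a_2a_3)$, subject only to the Fricke relation
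\begin{equation}\label{fricke}
\omega^2=4+\tau_1\tau_2\tau_3-\tau_1^2-\tau_2^2-\tau_3^2 .
\end{equation}
So each type is realized by two characters with $\omega\ne0$ or by one with $\omega=0$. They are irreducible, because $a_2$ exchanges the eigenlines of $g_1$.

In a deformation, diagonalize $g_1$. Then $h=\diag(\eta,\eta^{-1})$, the matrices $a_2,a_3$ are antidiagonal, and the diagonal entries of $a_1$ are unit multiples of $\omega$. In particular the character is dihedral exactly when $\omega=0$. The conditions $\tr(a_ih)=0$ reduce to
\[
\omega(\eta-\eta_0)=0 .
\]
If $\omega$ is a unit, this makes $h$ constant. The remaining equations then make each $\tau_k$ and $\omega$ constant, so the multiplicity is one.

Suppose that $\omega$ vanishes at the character. The matrices $g_2$ and $g_3$ are diagonal modulo $\omega$ and have distinct eigenvalues. They are therefore diagonalized by matrices congruent to $1$ modulo $\omega$, and such matrices commute with $h$. The remaining equations become $\lambda_k^{q_k}\eta^{p_k}=\epsilon_k$, where $\lambda_k$ is the first eigenvalue of $g_k$. These determine the $\lambda_k$ in terms of $\eta$ and give
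\[
\lambda_1\lambda_2\lambda_3=(\eta/\eta_0)^{-\phi}.
\]
The right side of \eqref{fricke} factors as
\[
-\bigl(\tau_3-\lambda_1\lambda_2-\lambda_1^{-1}\lambda_2^{-1}\bigr)\bigl(\tau_3-\lambda_1\lambda_2^{-1}-\lambda_1^{-1}\lambda_2\bigr).
\]
Since no $\lambda_k$ is $\pm1$, this is a unit times $\lambda_1\lambda_2\lambda_3-1$. As $\phi\ne0$, it is a unit times $\eta-\eta_0$. So the local ring is $\bC[\omega]/(\omega^3)$.
\end{proof}

In either case a type adds $2$ to the count of dihedral characters. By Lemma \ref{dihedral} and \eqref{types}, the total length is $d$. With Proposition \ref{free}, this proves Theorem \ref{main}.

The same equations show that the number of tangles cannot be increased.

\begin{proposition}\label{four}
If $M$ is the exterior of a Montesinos knot with $n\ge4$ tangles, all with denominators $q_k\ge2$, then $K(M)$ is not finitely generated over $\Lambda$.
\end{proposition}

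\begin{proof}
It suffices to exhibit infinitely many trace-free characters; compare \cite{Ch}. A book with $n$ pages leads to the equations \eqref{reps} with $g_k=a_ka_{k+1}^{-1}$, indices taken modulo $n$. Since we have a knot, at most one $q_k$ is even. So there is a sign $\eta_0$ for which each equation $\lambda^{q_k}\eta_0^{p_k}=\epsilon_k$ has a root $\lambda_k\neq\pm1$. Put $h=\eta_0$. We need trace-free matrices $a_k\in SL_2(\bC)$ with $\tr(a_ka_{k+1}^{-1})=\lambda_k+\lambda_k^{-1}$.

Such matrices are the unit vectors for the nondegenerate form $-\frac12\tr(ab)$ on $\mathfrak{sl}_2(\bC)$. If $\tr(ab^{-1})\ne\pm2$, then $a$ and $b$ span a nondegenerate plane, and some unit vector has any prescribed inner products with them. We can therefore choose $a_1,\dots,a_n$ in turn, giving $\tr(a_1a_k^{-1})$ any value other than $\pm2$ for $3\le k\le n-1$. In particular $\tr(a_1a_3^{-1})$ takes infinitely many values.
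\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} F. Bonahon, H. Wong, \emph{Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations}, Invent. Math. 204 (2016) 195--243.

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press (1993).

\bibitem{Bu1} D. Bullock, \emph{The $(2,\infty)$-skein module of the complement of a $(2,2p+1)$ torus knot}, J. Knot Theory Ramifications 4 (1995) 619--632.

\bibitem{Bu2} D. Bullock, \emph{Rings of $SL_2(\bC)$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. 72 (1997) 521--542.

\bibitem{BL} D. Bullock, W. Lo Faro, \emph{The Kauffman bracket skein module of a twist knot exterior}, Algebr. Geom. Topol. 5 (2005) 107--118.

\bibitem{Ch} H. Chen, \emph{Trace-free $SL(2,\bC)$-representations of Montesinos links}, arXiv:1604.01326.

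\bibitem{DKS} R. Detcherry, E. Kalfagianni, A. S. Sikora, \emph{Kauffman bracket skein modules of small 3-manifolds}, arXiv:2305.16188.

\bibitem{HP} J. Hoste, J. H. Przytycki, \emph{The $(2,\infty)$-skein module of lens spaces; a generalization of the Jones polynomial}, J. Knot Theory Ramifications 2 (1993) 321--333.

\bibitem{Ki} R. Kirby (editor), \emph{Problems in low-dimensional topology}, in: Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.2 (1997).

\bibitem{KS} E. Klimenko, M. Sakuma, \emph{Two-generator discrete subgroups of $\mathrm{Isom}(\mathbb H^2)$ containing orientation-reversing elements}, Geom. Dedicata 72 (1998) 247--282.

\bibitem{Le} T. T. Q. L\^e, \emph{The colored Jones polynomial and the $A$-polynomial of knots}, Adv. Math. 207 (2006) 782--804.

\bibitem{LT} T. T. Q. L\^e, A. T. Tran, \emph{On the AJ conjecture for knots}, Indiana Univ. Math. J. 64 (2015) 1103--1151.

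\bibitem{Ma} J. March\'e, \emph{The skein module of torus knots complements}, arXiv:1001.2436.

\bibitem{NY} F. Nagasato, Y. Yamaguchi, \emph{On the geometry of the slice of trace-free $SL_2(\bC)$-characters of a knot group}, arXiv:0807.0714.

\bibitem{Oe} U. Oertel, \emph{Closed incompressible surfaces in complements of star links}, Pacific J. Math. 111 (1984) 209--230.

\bibitem{P1} J. H. Przytycki, \emph{Skein modules of 3-manifolds}, Bull. Polish Acad. Sci. Math. 39 (1991) 91--100.

\bibitem{P2} J. H. Przytycki, \emph{Fundamentals of Kauffman bracket skein modules}, Kobe J. Math. 16 (1999) 45--66.

\bibitem{PS} J. H. Przytycki, A. S. Sikora, \emph{On skein algebras and $Sl_2(\bC)$-character varieties}, Topology 39 (2000) 115--148.

\bibitem{Sw} R. G. Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. 237 (1978) 111--120.

\end{thebibliography}

\end{document}
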